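\documentclass[aps,prl,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\artanh}{\mathrm{artanh}}

\title{Banks-Casher Relation for the Complex Dirac Spectrum at Nonzero Chemical Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how the chiral condensate is distributed over the complex Dirac spectrum at nonzero chemical potential $\mu$. The calculation is done in the chiral two-matrix model, for any number of flavors and any topological charge, and it holds in the thermodynamic limit at fixed $\mu$ and fixed quark masses. Although the eigenvalue density oscillates with an exponentially large amplitude, we prove that the eigenvalues inside the elliptic boundary of the spectrum, scaled down by a factor $r$, contribute exactly the fraction $r$ of the chiral discontinuity. Analytic continuation along these ellipses maps the complex density onto the density at $\mu=0$, which gives an exact Banks-Casher relation. In the microscopic domain at strong non-Hermiticity we find the contribution of each strip for arbitrary quark masses and prove that it is positive.
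\end{abstract}

\maketitle

\noindent
{\it Introduction.}
When chiral symmetry is broken spontaneously, the chiral condensate jumps as the quark mass changes sign. At zero chemical potential, the Banks-Casher relation \cite{BC} ties this jump to the density of Dirac eigenvalues at the origin. For $\mu\neq0$ the eigenvalues fill a two-dimensional region, and their density is complex because it is averaged with a complex fermion determinant. At zero temperature the condensate nevertheless keeps its vacuum value until baryons appear \cite{Cohen}.

Osborn, Splittorff and Verbaarschot \cite{OSV} traced this behavior to exponentially large oscillations of the density. For one flavor and zero topological charge, they used the leading asymptotic form of the microscopic density \cite{O,AOSV} to show that all strips parallel to the imaginary axis contribute equally. They also reported a numerical check for more flavors and, without details, an extension to $\mu$ of the order of the inverse box length. In \cite{OSV2} they evaluated the one-flavor integral over the whole plane exactly, at finite matrix size and any topological charge, and refined the microscopic contour calculation. The oscillating region persists beyond the microscopic domain \cite{OSV3}. Related cancellations occur in one-dimensional QCD \cite{RV}, for the baryon number \cite{IS}, and at fixed $\theta$-angle \cite{VW,KVW}.

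To our knowledge, the distribution of the condensate over the complex plane has not been found at fixed $\mu$ and fixed masses in infinite volume, which is the limit that defines the order parameter. Nor has it been derived for more than one flavor. The obstacle is that an approximation with a small relative error says nothing about integrals of an exponentially large density. We will instead deform the exact integrals until no large terms are left, and only then estimate them.

We use the model of Osborn \cite{O},
\begin{equation}
D=\frac1{2\sqrt{N(1-\mu^2)}}\begin{pmatrix}0&i\Phi+\mu\Psi\\ i\Phi^\dagger+\mu\Psi^\dagger&0\end{pmatrix},
\qquad \mu^2=\tanh\kappa<1 .
\label{model}
\end{equation}
The complex $(N+\nu)\times N$ matrices $\Phi$ and $\Psi$ have the weight $e^{-{\rm Tr}\,\Phi^\dagger\Phi-{\rm Tr}\,\Psi^\dagger\Psi}\prod_{g=1}^{N_f}\det(D+m_g)$, with $N_f\ge1$ and $\nu\ge0$. The volume is $V=4N$. At $\mu=0$ the large-$N$ spectrum is a semicircle on $i[-1,1]$, and the condensate of a flavor of mass $m>0$ is $\sqrt{m^2+1}-m$. For $\mu\ne0$ we cover the plane by the ellipses
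\begin{equation}
z=s\sinh(\kappa+i\theta),\qquad s>0,\quad 0\le\theta<2\pi .
\label{ell}
\end{equation}
The quenched spectrum fills the region $s\le1$. Let $\rho(z)$ be the unquenched density of the nonzero eigenvalues. The contribution of the region $s<r$ to the condensate of flavor $f$ is
\begin{equation}
\Sigma_f(r)=\frac1V\int_{s<r}d^2z\,\frac{\rho(z)}{z+m_f}.
\label{Sr}
\end{equation}
It is odd in $m_f$ and even in the other masses, so we take all masses positive.

Our main result is the following. Let $N\ge2$, $1/N\le\mu^2<1$ and $1/N\le m_g\le1$, and let $m_0$ be the smallest mass. Then
\begin{align}
\Sigma_f(r)&=\sqrt{m_f^2+r^2}-m_f+O\big((N\eta)^{-1/2}\big)+O(\varepsilon(r)), && r<1,\label{main1}\\
\Sigma_f(r)&=\Sigma_f^{\mu=0}+O(\varepsilon(r)), && r>1.\label{main2}
\end{align}
Here $\Sigma_f^{\mu=0}$ is the contribution of all nonzero modes at $\mu=0$, $\eta=\min(\mu^2,m_f)$, and
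\begin{equation}
\varepsilon(r)=N^C\exp\big[-cN|1-r|\min(m_0,\mu^2|1-r|)\big].
\end{equation}
The positive constants $c$, $C$ and those implied by $O$ depend only on $N_f$ and $\nu$, and may change from line to line. In particular, for every $0<\mu<1$ and $r\ne1$,
\begin{equation}
\lim_{m_f\to0^\pm}\lim_{N\to\infty}\Sigma_f(r)=\pm\min(r,1).
\label{jump}
\end{equation}
The errors also vanish in all intermediate regimes with $N\mu^2\gg\log N$ and $Nm_0\gg\log N$. For small $\mu$ and $|\im z|\ll r$, the ellipse $s=r$ reduces to the lines $\re z=\pm r\mu^2$, and (\ref{jump}) becomes the strip law of \cite{OSV}. Microscopic masses are treated separately at the end.

\vspace{2mm}
\noindent
{\it Example.}
The method can be seen on a single ellipse, which resembles the spectrum of one-dimensional QCD \cite{RV}. Write $m=s\sinh\alpha$ and, for a positive integer $M$, take
\begin{equation}
\varrho_{\rm Ex}=\frac1\pi\big[1-e^{2M(\kappa+i\theta-\alpha)}\big].
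\end{equation}
If the ellipse encloses the mass, $\kappa>\alpha$, this density grows exponentially with $M$. Its continuation vanishes at $z=\pm m$, so the shift $\theta\to\theta+i\kappa$ meets no pole. The shift collapses the ellipse onto the segment $z=is\sin\theta$, where the oscillating term is exponentially small. The Fourier series
\begin{equation}
\frac{m}{m^2+s^2\sin^2\theta}=\frac1{\sqrt{m^2+s^2}}\sum_{j=-\infty}^\infty e^{-2|j|\alpha+2ij\theta}
\label{fourier}
\end{equation}
then gives
\begin{equation}
\frac s2\int_0^{2\pi}d\theta\,\varrho_{\rm Ex}\,\frac m{m^2-z^2}=\frac s{\sqrt{m^2+s^2}}\,\big(1-e^{-4M\alpha}\big).
\end{equation}
The constant term of $\varrho_{\rm Ex}$ alone integrates to zero for $\kappa>\alpha$. The oscillations thus allow the smooth part of the density to act as if it were on the imaginary axis. We will prove that this happens on every ellipse inside the spectrum of (\ref{model}).

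\vspace{2mm}
\noindent
{\it The spectral density.}
We treat $z$ and $z'=z^*$ as independent variables and define
\begin{equation}
\xi=-4Nz^2,\qquad u=\frac{4Nzz'}{\sinh2\kappa},\qquad n=Ns^2,\qquad \Pi(z)=\prod_g(m_g^2-z^2).
\end{equation}
The joint density of the eigenvalue pairs $\pm z_k$ is proportional to $|\Delta(\{z_k^2\})|^2\prod_k\omega(z_k,z_k^*)\Pi(z_k)$ \cite{O}, where $\Delta$ is the Vandermonde determinant and
\begin{equation}
\omega(z,z')=\frac4\pi\Big[(1-e^{-4\kappa})\frac u2\Big]^{\nu+1}K_\nu(u)\exp\Big[-\frac{4N(z^2+z'^2)}{e^{4\kappa}-1}\Big].
\end{equation}
The Laguerre polynomials $p_k(z)=\sqrt{k!/(k+\nu)!}\,L_k^\nu(\xi)$ are orthonormal for the weight $\xi^\nu e^{-\xi}$ on $\xi>0$. They are also orthogonal in the plane \cite{O,Ake},
\begin{equation}
N\int_0^\infty s\,ds\int_0^{2\pi}d\theta\;\omega(z,z^*)\,p_k(z^*)p_l(z)=\delta_{kl}\,e^{4\kappa k}.
\label{orth}
\end{equation}

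Let $T$ act on polynomials in $\xi$ of degree less than $N$ by multiplying with $\Pi$ and dropping the components $p_l$ with $l\ge N$. It is positive definite and independent of $\mu$. By (\ref{orth}), the Gram matrix of the weight $\omega\Pi$ is $e^{4\kappa k}T_{kl}$. The partition function relative to the quenched one is therefore $\det T\prod_gm_g^\nu$, so that $\Sigma_f(\infty)=\Sigma_f^{\mu=0}$. Inverting the Gram matrix gives the density,
\begin{equation}
\frac{\rho\,d^2z}V=\frac s2\,\varrho\,ds\,d\theta,\qquad
\varrho(z,z')=\omega(z,z')\sum_{k=0}^{N-1}e^{-4\kappa k}q_k(z)p_k(z'),\qquad q_k=\Pi\,T^{-1}p_k .
\label{dens}
\end{equation}
This is the density of \cite{O,AOSV} in a form that allows degenerate masses. We write $q_k=p_k-Rp_k$, where $R=1-\Pi T^{-1}$. The polynomial $Rp_k$ is a combination of $p_N,\dots,p_{N+N_f-1}$ and contains all dependence on the masses.

We also need the Hardy-Hille formula \cite[18.18.27]{DLMF}. For $\beta>0$ and $v=4Nzz'/\sinh2\beta$,
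\begin{equation}
\sum_{k=0}^\infty e^{-4\beta k}p_k(z)p_k(z')=\frac{(v/2)^{-\nu}I_\nu(v)}{(1-e^{-4\beta})^{\nu+1}}\exp\Big[\frac{4N(z^2+z'^2)}{e^{4\beta}-1}\Big].
\label{HH}
\end{equation}
At $\beta=\kappa$ it shows that the quenched density with the sum extended to infinity is
\begin{equation}
\varrho_\infty=\frac2\pi\,uI_\nu(u)K_\nu(u).
\end{equation}
The analogous comparison for the elliptic Ginibre ensemble is analyzed in \cite{ADM}.

Now shift $\theta$ into the complex plane, so that
\begin{equation}
z=s\sinh(a+i\theta),\qquad z'=s\sinh(2\kappa-a-i\theta),\qquad
u=2n\,\frac{\cosh2\kappa-\cosh(2\kappa-2a-2i\theta)}{\sinh2\kappa}.
\label{shift}
\end{equation}
The physical contour is $a=\kappa$. Along the shift, $z'$ is the Schwarz function of the ellipse, as in the theory of Laplacian growth \cite{TBAZW}. Since $\re u>0$ for $0<a\le\kappa$, the weight is analytic there, and it is continuous at $a=0$. We call $a=0$ the collapsed contour. On it $z=is\sin\theta$ and $\xi\ge0$. Two estimates control the density on this contour.

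The first estimate says that the ellipse $s$ selects degrees $k$ close to $n$:
\begin{equation}
|\omega(z,z')p_k(z')|\,e^{-4\kappa k+\xi/2}\le N^C(1+s)^Ce^{-\mu^2(\sqrt k-\sqrt n)^2}.
\label{est1}
\end{equation}
To prove it, apply (\ref{HH}) to the pair $z',z'^*$, keep one term, and use $(v/2)^{-\nu}I_\nu(v)\le e^v$. This gives
\begin{gather}
|p_k(z')|\le(1-e^{-4\beta})^{-(\nu+1)/2}\,e^{2\beta k+E(\beta)/2},\label{pk}\\
E(\beta)=4n\big[(\coth\beta-1)\sinh^22\kappa\,\cos^2\theta+(1-\tanh\beta)\cosh^22\kappa\,\sin^2\theta\big].\nonumber
\end{gather}
Comparing the coefficients of $\cos^2\theta$ and $\sin^2\theta$, one finds the identity
\begin{equation}
\re u+\frac{4N\,\re(z^2+z'^2)}{e^{4\kappa}-1}=\frac{\xi+E(2\kappa)}2 ,
\label{balance}
\end{equation}
which is the reason why the ellipses (\ref{ell}) are the appropriate curves. We have $|u^{\nu+1}K_\nu(u)|\le C(1+|u|)^{\nu+1}e^{-\re u}$ for $\re u\ge0$, and $(1-e^{-4\kappa})|u|\le8n$. Hence $|\omega|\le C(1+n)^{\nu+1}e^{-[\xi+E(2\kappa)]/2}$.

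Put $h=\tanh2\kappa\ge\mu^2$ and $\beta=2\kappa+\artanh(h\gamma)$, with $-1<\gamma\le1$. The total exponent on the left of (\ref{est1}) is then at most
\begin{equation}
2k\,\artanh(h\gamma)-2nh\gamma\Big[\frac{\cos^2\theta}{1+\gamma}+\frac{\sin^2\theta}{1+h^2\gamma}\Big]
\le2k\,\artanh(h\gamma)-\frac{2nh\gamma}{1+\gamma}.
\label{expo}
\end{equation}
For $k\ge n$ choose $\gamma=-(1-\sqrt{n/k})/2$. Then $\artanh(h\gamma)\le h\gamma$ and $n/(1+\gamma)\le k(1+2\gamma)$, so (\ref{expo}) is at most $-4hk\gamma^2$. For $k<n$ choose $\gamma=1-\sqrt{k/n}$. Using $\artanh(h\gamma)\le h\gamma/(1-\gamma^2)$ if $k>0$, we find that (\ref{expo}) is at most $-nh\gamma^2$. Both bounds equal $-h(\sqrt k-\sqrt n)^2$. In both cases $\beta\ge\kappa$, so that $1-e^{-4\beta}\ge\mu^2\ge1/N$ in (\ref{pk}). This proves (\ref{est1}).

The second estimate says that the determinant only affects degrees close to $N$. For $\xi\ge0$,
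\begin{equation}
|p_k|\,e^{-\xi/2}\le(k+\nu+1)^{\nu/2},\qquad |Rp_k|\,e^{-\xi/2}\le N^Ce^{-cm_0(N-k)}\quad(k<N).
\label{est2}
\end{equation}
The first inequality follows from $|L_k^\nu(\xi)|\le L_k^\nu(0)e^{\xi/2}$ \cite[18.14.8]{DLMF}. For the second we adapt the approximation argument of Demko, Moss and Smith for inverses of band matrices \cite{DMS}.

Let $\|\cdot\|$ be the norm for the weight $\xi^\nu e^{-\xi}$. Multiplication by $\xi$, truncated to degrees below $N+N_f$, is a positive tridiagonal matrix. By Gershgorin's theorem its spectrum lies in $[0,b]$, with $b=4(N+N_f)+2\nu$. Together with $T\ge m_0^{2N_f}$, this gives $\|R\|\le N^C$. Moreover, $R$ annihilates every multiple of $\Pi$ of degree less than $N$. With the Chebyshev polynomial ${\cal T}_d$ of degree $d=\lfloor(N-1-k)/N_f\rfloor$, define
\begin{equation}
G(\xi)=\prod_g\Big[1-\frac{{\cal T}_d(1-2\xi/b)}{{\cal T}_d(1+8Nm_g^2/b)}\Big].
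\end{equation}
Then $Gp_k$ is such a multiple, so $Rp_k=R[(1-G)p_k]$. On $[0,b]$ the numerators are bounded by one, and the denominators are at least $e^{cm_0d}/2$. Thus $|1-G|\le Ce^{-cm_0d}$ there, and $\|Rp_k\|\le N^Ce^{-cm_0(N-k)}$. Since $Rp_k$ has only $N_f$ components, the first inequality in (\ref{est2}) now implies the second.

We combine the two estimates. For $s<1$ write
\begin{equation}
\varrho_\infty-\varrho=\omega\sum_{k\ge N}e^{-4\kappa k}p_k(z)p_k(z')+\omega\sum_{k<N}e^{-4\kappa k}(Rp_k)(z)\,p_k(z').
\end{equation}
In the first sum, $(\sqrt k-\sqrt n)^2\ge N(1-s)^2+(\sqrt k-\sqrt N)^2$, so it is at most $N^Ce^{-N\mu^2(1-s)^2}$. Split the second sum at $\sqrt k=\sqrt N(1+s)/2$. Above this point (\ref{est1}) supplies a factor $e^{-N\mu^2(1-s)^2/4}$. Below it, $N-k\ge N(1-s)/2$ and (\ref{est2}) supplies a factor $e^{-cNm_0(1-s)/2}$. For $s>1$, every term of (\ref{dens}) has $\sqrt n-\sqrt k\ge\sqrt N(s-1)$. On the collapsed contour we have therefore shown that
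\begin{equation}
|\varrho-\varrho_\infty|\le\varepsilon(s)\quad(s<1),\qquad\qquad
|\varrho|\le N^Ce^{-N\mu^2(s-1)^2/2}\quad(s>1).
\label{key}
\end{equation}
The oscillations and all dependence on the sea quarks have disappeared, up to exponentially small terms.

The same is true for the higher correlation functions. They are determinants of the kernel $\omega(z_j,z_j')\sum_ke^{-4\kappa k}q_k(z_i)p_k(z_j')$, and multiplying the entries by $e^{(\xi_j-\xi_i)/2}$ does not change a determinant. Since (\ref{est2}) holds at any imaginary $z_i$, the proof of (\ref{key}) applies to each entry.

\vspace{2mm}
\noindent
{\it The chiral condensate.}
Put $m=m_f$. Because $\varrho$ is even, we may replace $1/(z+m)$ in (\ref{Sr}) by $m/(m^2-z^2)$. Each $q_k$ is divisible by $m^2-z^2$, so the integrand has no poles and the contour can be collapsed. This gives the exact formula
\begin{equation}
\frac{d\Sigma_f(s)}{ds}=\frac s2\int_0^{2\pi}d\theta\;\varrho\big(is\sin\theta,\,s\sinh(2\kappa-i\theta)\big)\,\frac m{m^2+s^2\sin^2\theta}.
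\label{exact}
\end{equation}
By (\ref{fourier}), the right side is bounded by $\pi\max_\theta|\varrho|$. Integrating the second bound in (\ref{key}) over $s>r$ proves (\ref{main2}).

For $s<1$ we replace $\varrho$ by $\varrho_\infty$, with an error $O(\varepsilon(s))$. We then move the contour back to $a=\min(\kappa,m/2)$. There $|\re z|<0.53\,m$, so the poles are not crossed and $\int d\theta\,|m/(m^2-z^2)|\le C/s$. From (\ref{shift}),
\begin{equation}
\re u\ge\frac{4n\sinh a\,\sinh(2\kappa-a)}{\sinh2\kappa}\ge n(1-e^{-2a})\ge cNs^2\eta .
\end{equation}
The expansions of the Bessel functions give $|\pi\varrho_\infty-1|\le C\min(1,1/\re u)$. The constant $1/\pi$ is integrated with (\ref{fourier}), and we obtain
\begin{equation}
\frac{d\Sigma_f(s)}{ds}=\frac s{\sqrt{m^2+s^2}}+O\Big(\min\Big(1,\frac1{Ns^2\eta}\Big)\Big)+O(\varepsilon(s)).
\label{shell}
\end{equation}
Integration over $s<r$ proves (\ref{main1}). In the thermodynamic limit each ellipse makes a positive contribution, which does not depend on $\mu$, $N_f$, $\nu$ or the other masses. In the chiral limit all ellipses contribute equally.

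The collapse also gives a relation between densities. Let $\rho_0(\lambda)$ be the unquenched density of the nonzero eigenvalues $i\lambda$ at $\mu=0$. For every $N$ and every $0<\mu<1$,
\begin{equation}
\frac{\rho_0(\lambda)}V=\frac12\int_0^\infty s\,ds\int_0^{2\pi}d\theta\;\varrho\big(i\lambda,\,s\sinh(2\kappa-i\theta)\big)\,\delta(\lambda-s\sin\theta).
\label{BCnew}
\end{equation}
To see this, let $F$ be a polynomial in $z^2$. By (\ref{orth}), $\int d^2z\,\rho F$ is twice the sum over $k<N$ of the coefficient of $p_k$ in $Fq_k$. Orthogonality on the imaginary axis gives the same expression at $\mu=0$. After collapsing the contours, the two sides of (\ref{BCnew}) are thus even measures with equal moments. At fixed $N$ and $\mu$ both have Gaussian tails, the right side by the proof of (\ref{est1}). Their Fourier transforms are therefore entire and coincide.

Equation (\ref{BCnew}) is the Banks-Casher relation at $\mu\ne0$: the discontinuity is $\pi$ times its right side at $\lambda\to0$, taken after $N\to\infty$. With $\varrho=1/\pi$, each ellipse acts as an arcsine distribution on $i[-s,s]$. These add up to $\sqrt{r^2-\lambda^2}/\pi$ for $s<r$, in agreement with (\ref{jump}).

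\vspace{2mm}
\noindent
{\it The resolvent.}
If $m$ in the denominator is replaced by a valence mass $m_v=s\sinh\alpha$, the poles are no longer canceled. For $\alpha<\kappa$ they are crossed in the collapse, and (\ref{exact}) acquires the additional term
\begin{equation}
-\frac{\pi s}{\sqrt{m_v^2+s^2}}\;\varrho\big(m_v,\,s\sinh(2\kappa-\alpha)\big).
\end{equation}
For the quenched bulk value $\varrho=1/\pi$ this term removes the leading term of (\ref{shell}), so that ellipses which enclose the mass do not contribute. In the unquenched theory it vanishes identically when $m_v$ is a sea quark mass. By (\ref{BCnew}), the integral of this residue over $s$ is the entire $\mu$ dependence of the partially quenched condensate.

\vspace{2mm}
\noindent
{\it The microscopic limit.}
We finally keep $4Nz$, $4Nm_g$ and $2N\mu^2$ fixed as $N\to\infty$. In this section $z$, $m_g$ and $\mu^2$ denote these scaled variables, $m=m_f$, and constants may depend on the masses and on $r$.

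Let ${\cal V}$ be the span of the $N_f$ functions $I_\nu(m_gt)$, with mass derivatives included if masses coincide. Define ${\cal D}^j\phi=(t^{-1}\partial_t)^j(t^{-\nu}\phi)|_{t=1}$, so that ${\cal D}^jI_\nu(zt)=z^jI_{\nu+j}(z)$. The partition function is \cite{LS,JSV}
\begin{equation}
Z=\frac{\det[m_g^jI_{\nu+j}(m_g)]}{\Delta(\{m_g^2\})}\propto\int_{U(N_f)}dU\,{\det}^\nu U\,e^{\sum_gm_g\re U_{gg}},\qquad 0\le j<N_f .
\end{equation}
Since $Z\ne0$, the space ${\cal V}$ has a basis $c_j(t)$ with ${\cal D}^ic_j=\delta_{ij}$. For any function $\phi$,
\begin{equation}
Q\phi=\phi-\sum_{j=0}^{N_f-1}c_j\,{\cal D}^j\phi
\end{equation}
vanishes to order $N_f$ at $t=1$. Expanding the determinant formula of \cite{O,AOSV}, the microscopic density reads
\begin{equation}
\rho(z,z')=\frac2\pi uK_\nu(u)\,e^{-(z^2+z'^2)/8\mu^2}\int_0^1dt\,t\,e^{-2\mu^2t^2}I_\nu(z't)\,Q[I_\nu(zt)],\qquad u=\frac{zz'}{4\mu^2}.
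\label{micro}
\end{equation}
With $z=x+iy$, the two lines $\re z=\pm x$ contribute $S(x)=\int dy\,\rho(z,z^*)\,2m/(m^2-z^2)$ to the condensate. We will show that
\begin{equation}
\lim_{\mu\to\infty}2\mu^2S(2\mu^2r)=\sigma_f(r)\equiv2mr\,I_\nu(mr)\,Q[K_\nu(mt)]_{t=r}\qquad(0<r<1),
\label{strip}
\end{equation}
that the limit is zero for $r>1$, and that
\begin{equation}
0<\sigma_f(r)<2mr\,I_\nu(mr)K_\nu(mr),\qquad\qquad\int_0^1dr\,\sigma_f(r)=\partial_m\log Z-\frac\nu m .
\label{pos}
\end{equation}
For $N_f=1$, the function $\sigma_f$ and its integral were obtained in \cite{OSV2}.

Put $x=2\mu^2r$ and $z'=2x-z$, and let $0\le\re z\le x$. Then $|z|\le|z'|$ and $\re u\ge0$. Consider the integral in (\ref{micro}) over ${\cal I}=[0,1]$ or ${\cal I}=[1,\infty)$. Since $c_j$ vanishes to order $j$ at $t=1$, we can integrate by parts $j$ times without boundary terms,
\begin{equation}
\int_{\cal I}dt\,t\,e^{-2\mu^2t^2}I_\nu(z't)c_j=(-z')^{-j}\int_{\cal I}dt\,t^{\nu+j+1}I_{\nu+j}(z't)\,(t^{-1}\partial_t)^j\big[t^{-\nu}c_je^{-2\mu^2t^2}\big].
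\end{equation}
The factor $z'^{-j}$ compensates the growth of $z^j$ in $Q[I_\nu(zt)]$. For $|z|\ge1$ we use $|I_l(v)|\le C|v|^{-1/2}e^{\re v}$ and $|K_\nu(u)|\le C|u|^{-1/2}e^{-\re u}$. For $|z|\le1$ we use that $z^\nu uK_\nu(u)$ is bounded. Since $u+(z^2+z'^2)/8\mu^2=2\mu^2r^2$, the contribution of ${\cal I}$ to $\rho$ is, for $\mu\ge2$, at most
\begin{equation}
C\mu^Ce^{\re z}\int_{\cal I}dt\,e^{Ct-2\mu^2(t-r)^2},
\label{mbound}
\end{equation}
uniformly in $\im z$. As $\rho$ vanishes at $z=m$, the line of integration in $S$ can be moved to $z=i\lambda$. There (\ref{mbound}) shows that $S$ is exponentially small for $r>1$. For $r<1$ it shows that the $t$ integral can be extended to infinity with an exponentially small error.

Weber's integral \cite[10.43.28]{DLMF} then replaces $2\mu^2\rho$ by
\begin{equation}
\frac1\pi uK_\nu(u)\Big[I_\nu(u)-e^{-z^2/8\mu^2}\sum_j\tilde c_j\,{\cal D}^jI_\nu(zt)\Big],\qquad u=zr-\frac{z^2}{4\mu^2}.
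\label{weber}
\end{equation}
Here $\tilde c_j$ is $c_j$ with each $I_\nu(m_gt)$ replaced by $e^{m_g^2/8\mu^2}I_\nu(m_gz'/4\mu^2)$. Thus $\tilde c_j\to c_j(r)$ and $|\tilde c_j|\le Ce^{C|z|/\mu^2}$. The limit will be expressed through
\begin{equation}
J(t)=\int_{-\infty}^\infty\frac{d\lambda}\pi\,zrK_\nu(zr)I_\nu(zt)\frac{2m}{m^2-z^2}
=2mr\int_0^\infty d\lambda\,\frac{\lambda J_\nu(\lambda r)J_\nu(\lambda t)}{m^2+\lambda^2}=2mrI_\nu(mr)K_\nu(mt),
\end{equation}
which holds for $t\ge r$ \cite[6.541.1]{GR}. The first term of (\ref{weber}) is bounded, and gives $J(r)$ by dominated convergence. In the second term the range $|\lambda|\le1$ is treated in the same way. For $\lambda\ge1$ we write
\begin{equation}
i\pi I_\nu(zt)=K_\nu(e^{-i\pi}zt)-(-1)^\nu K_\nu(zt)
\end{equation}
and rotate the two parts onto rays from $z=i$ with directions $e^{5\pi i/8}$ and $e^{3\pi i/8}$, respectively. The range $\lambda\le-1$ is the complex conjugate. Between the rays, $-\pi/4<\arg u<5\pi/8$ and $|u|\ge c$, while the Gaussian factor $e^{\re z^2/8\mu^2}$ decays and justifies the rotation. On the rays the integrands are bounded by $C|z|^Ce^{-(1-r)|\re z|+C|z|/\mu^2}$, so dominated convergence applies again. By Jordan's lemma the same contours represent $J(t)$ near $t=1$, and on them we may differentiate under the integral. The limit is $J(r)-\sum_jc_j(r){\cal D}^jJ$, which proves (\ref{strip}).

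The inequalities in (\ref{pos}) follow by counting zeros on $t>0$, with multiplicity. Let ${\cal V}_j$ and $Q_j$ be built from the first $j$ flavors, and let $\chi=K_\nu(mt)$. A nonzero $\phi\in{\cal V}_j$ has the form $t^\nu\sum_ib_it^{2i}$, where $i!\,(i+\nu)!\,b_i$ is an exponential polynomial in $i$ with $j$ terms. The $b_i$ therefore change sign at most $j-1$ times, and by Descartes' rule $\phi$ has at most $j-1$ zeros.

Next we show that $\chi-\phi$ has at most $j$ zeros. The sequence $1,-b_0,-b_1,\dots$ takes on a new sign at the terms $-b_i$ with $i=i_1<\dots<i_p$, where $p\le j$. Apply $\prod_{e=1}^p(i_e-\frac12t\partial_t)$ to $t^{-\nu}(\chi-\phi)$. All coefficients of the power series become nonnegative. For the positive functions $\chi_l=(mt/2)^lt^{-\nu}K_{\nu+l}(mt)$ we have
\begin{equation}
\big(i_e-\tfrac12t\partial_t\big)\chi_l=(i_e-l)\chi_l+\chi_{l+1},
\end{equation}
and only $l\le e-1\le i_e$ occurs when the factors are applied in increasing order. The result is thus strictly positive. By Rolle's theorem each factor removes at most one zero, which proves the claim.

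It follows that $Q_j\chi$ has a zero of order exactly $j$ at $t=1$ and no other zero. It tends to $+\infty$ as $t\to0$, so it is positive on $(0,1)$. Likewise, $Q_{j-1}\chi-Q_j\chi\in{\cal V}_j$ has its only zero, of order $j-1$, at $t=1$, and it is positive just below this point. Hence $\chi>Q_1\chi>\dots>Q_{N_f}\chi>0$ on $(0,1)$. Every additional flavor lowers the contribution of every strip, but never makes it negative.

For the sum rule it suffices, by continuity, to take distinct masses. Let $H(z)=\int_0^1dt\,tI_\nu(zt)\,Q\chi$. The Bessel operator $B=\partial_t^2+t^{-1}\partial_t-\nu^2/t^2$ has eigenvalue $z^2$ on $I_\nu(zt)$, and $\prod_g(B-m_g^2)$ annihilates $Q\chi$. Applying Green's identity $N_f$ times, starting with flavor $f$, gives
\begin{equation}
H(z)\prod_g(z^2-m_g^2)=W(z)-(z/m)^\nu\prod_{g\ne f}(z^2-m_g^2).
\end{equation}
The last term comes from $t=0$, and $W$ collects the terms from $t=1$. These contain at most $2N_f-1$ derivatives, of which at least $N_f$ must act on $Q\chi$. So $W$ is a combination of the $z^jI_{\nu+j}(z)$ with $j<N_f$, and it is fixed by setting $z=m_g$. The solution is $(z^2-m^2)H(z)=Z|_{m\to z}/Z-(z/m)^\nu$. Letting $z\to m$ completes the proof of (\ref{pos}).

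When all masses are scaled to infinity, the upper bound in (\ref{pos}) tends boundedly to one, and $\partial_m\log Z\to1$ by Laplace's method. Hence $\int_0^1dr\,|\sigma_f-1|\to0$. The equal contribution of the strips found in \cite{OSV} therefore holds for all $N_f$ and $\nu$, and (\ref{strip}) gives its correction at finite mass.

\vspace{2mm}
\noindent
{\it Conclusions.}
We have proved that the oscillating Dirac spectrum of the two-matrix model builds the chiral discontinuity in the thermodynamic limit at fixed chemical potential, for any number of flavors and any topological charge. The strips of the microscopic domain extend to ellipses. Integration along them cancels the exponentially large terms and leaves a positive contribution from each one. The zeros of the fermion determinant allow each ellipse to be moved onto the imaginary axis, where the Banks-Casher relation applies in its original form.

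The model has no baryons, so it describes only the phase below the baryon onset. Its results are expected to be universal in the microscopic domain, whereas the shape of the curves at finite $\mu$ is specific to the model. Whether a similar family of curves exists in lattice QCD at fixed $\mu$ remains open.

\end{document}
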